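\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Collapse of the Surface Plasmon Bands of a Fibonacci Grating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectrum of non-retarded surface plasmons is studied for infinite gratings of sinusoidal ridges of two heights, ordered by the Fibonacci or Thue--Morse rule. The full Coulomb interaction is kept, and the Rayleigh hypothesis is not used. For all heights, the measure of the spectrum is bounded through an exact sum rule for a current. For a Fibonacci grating with relative height contrast $\delta\ne0$, it follows that only a set of measure $O(|\delta|)$ survives in any frequency window where the periodic grating has one pair of propagating waves and non-zero backscattering. Such windows exhaust the band in the shallow limit. For oblique propagation and small contrast, the surviving set is a Cantor set of measure zero.
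\end{abstract}

\section{Introduction}

Fragmented spectra are the best known feature of quasiperiodic media, and for chains with local coupling they are well understood. The Fibonacci and Thue--Morse tight-binding models have Cantor spectra of measure zero \cite{Suto,BBG,Lenz}, and the fractal structure of the former is known in detail \cite{DGY}. The zero-measure property extends to continuum Schr\"odinger operators \cite{DFG} and metric tiling graphs \cite{BS}. These results rest on $2\times2$ transfer matrices. Convergence of periodic approximants is known more generally \cite{BBD,DT}, but it does not decide how much spectrum remains in the limit.

Surface plasmons lie outside this theory. Their frequencies are given by a non-local operator, that of Neumann and Poincar\'e \cite{KPS}, and distant ridges interact by a power law. Pereira, Farias and Costa Filho \cite{PFC} applied the Rayleigh method \cite{GM} to shallow periodic approximants of Fibonacci and Thue--Morse gratings. They found many gaps numerically and suggested that the limiting spectrum is fractal. We know of no proof of this behaviour. The closest rigorous work on long-range chains appears to be that of Ammari and Qiu \cite{AQ}, who exclude absolutely continuous (a.c.) spectrum for random resonators. Their argument needs randomness to produce long barriers, and it does not bound the measure of the spectrum.

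Our purpose is to treat the infinite gratings of Ref.~\cite{PFC} without transfer matrices. We first show, for both sequences and all heights, that the measure of the spectrum is controlled by a current (Theorem~\ref{t1}). For the Fibonacci sequence, an approximate mirror symmetry forces a second current to vanish. Comparing the two shows that an arbitrarily weak Fibonacci modulation removes nearly all of the plasmon band (Theorem~\ref{t2}). If the plasmon also has a wave number along the ridges, what is left is a Cantor set of measure zero (Theorem~\ref{t3}). The use of trace-class cuts goes back to Simon and Spencer \cite{SS}, and the links between bandwidth, current and a.c.\ spectrum to Refs.~\cite{Last,BJLP}.

\section{Model}

A metal with dielectric function $\epsilon(\omega)$ fills the region $x_3<\zeta(x)$, $x=x_1$, below vacuum. With the ridge width as unit of length,
\begin{equation}
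\zeta(x)=h\,a_n(1-\cos2\pi x),\qquad n\le x\le n+1 .
\end{equation}
We take $a_n=1$ for an $A$ ridge and $a_n=1+\delta$ for a $B$ ridge. Fields vary along the ridges as $e^{iqx_2}$ with $q\ge0$. Ref.~\cite{PFC} corresponds to $q=0$, $A_a/L=h$ and $A_b/L=h(1+\delta)$.

Put $d=x-y$, $\mu=(\zeta(x)-\zeta(y))/d$, $r=|d|\sqrt{1+\mu^2}$ and $\Lambda=(q^2-\partial^2)^{1/2}$. In terms of modified Bessel functions, define the kernels
\begin{equation}
\mathcal B=\frac{K_0(q|d|)-K_0(qr)}{\pi},\qquad
\mathcal K=\frac{qrK_1(qr)}{\pi}\,\partial_x\arctan\mu .
\end{equation}
For $q=0$ these mean $\mathcal B=\log(1+\mu^2)/2\pi$ and $qrK_1(qr)=1$. A surface charge $\sigma(x)dx$ produces the surface potential $\frac12(\Lambda^{-1}-\mathcal B)\sigma$. The normal derivatives of the potential, per unit $dx$, are $\frac12(\mathcal K-1)\sigma$ in the vacuum and $\frac12(\mathcal K+1)\sigma$ in the metal. The exact plasmon equation is therefore
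\begin{equation}\label{plasmon}
\mathcal K\sigma=\frac{1+\epsilon}{1-\epsilon}\,\sigma=:hE\sigma .
\end{equation}
Write $\sigma=\Lambda^{1/2}u$ and
\begin{equation}
M=1-\Lambda^{1/2}\mathcal B\Lambda^{1/2},\qquad
N=\Lambda^{-1/2}\mathcal K\Lambda^{1/2},\qquad
H=h^{-1}M^{1/2}NM^{-1/2}.
\end{equation}
By Green's formula, the integrals of the squared field over the metal and the vacuum are $\frac14\langle Mu,(1\pm N)u\rangle$. Their sum is the squared norm of the charge as a functional on potentials of finite energy. The shear that flattens the surface is bi-Lipschitz, so this sum is comparable to $\|u\|^2$. Hence $M$ is bounded, positive and invertible, and $H$ is bounded and self-adjoint on $L^2(\mathbb R)$. It is also real. Its spectrum is the plasmon spectrum in the variable $E$.

The Fibonacci words are $S_0=B$, $S_1=A$, $S_{n+1}=S_nS_{n-1}$. The Thue--Morse words are $S_0=A$, $S_0^+=B$, $S_{n+1}=S_nS_n^+$, $S^+_{n+1}=S_n^+S_n$. In either case let $S_\infty=\lim S_n$, and let $\Omega$ be the set of two-sided sequences $w$ whose finite subwords occur in $S_\infty$. Both half-orbits of every $w$ under the shift are dense in $\Omega$. Every $w$ has nested partitions into \emph{blocks of level $n$}, of two types: $S_{n+1},S_n$, or $S_n,S_n^+$. If $L_n$ is the shorter length, the longer length and $L_{n+1}$ are at most $2L_n$.

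We need to know how strongly distant ridges are coupled. Consider operators $T$ that depend on the heights, covariantly under integer translations. We say that $T$ has \emph{range} $\ell\ge1$ if, for every interval $\mathcal I$, the operators $T1_{\mathcal I}$ and $T^*1_{\mathcal I}$ map into the $\ell$-neighbourhood of $\mathcal I$ and depend only on the ridges meeting that neighbourhood. Its \emph{size} is $[T]=\sup\|T1_{\mathcal I}\|_1$, where $\|\cdot\|_1$ is the trace norm and the supremum is over $|\mathcal I|=\ell$ and the heights considered. Then $\|T\|\le3[T]$.

\begin{lemma}\label{l1}
Fix $q$. There is an expansion $H=\sum_jT_j$, with $T_j$ of range $\ell_j$, such that
\begin{equation}\label{summ}
\sum_je^{\gamma\ell_j}[T_j]<\infty .
\end{equation}
Here $\gamma=0$ if $q=0$, and $\gamma>0$ if $q>0$. The bound is uniform for bounded real $h$ and $(a_n)$, and in a complex neighbourhood of them. The terms are holomorphic there, also at $h=0$.
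\end{lemma}

\begin{proof}
Call an operator with such an expansion summable. Ranges add under multiplication. The size of a product of $n$ factors is at most $3n$ times the size of the factor of largest range, times the norms of the others. So summable operators form an algebra, which is stable under multiplication by bounded operators of finite range. We use two facts, in which $\mathsf H^s$ denotes a Sobolev space.

(a) A compactly supported kernel in $\mathsf H^s(\mathbb R^2)$ is trace class from $\mathsf H^{-b}$ to $\mathsf H^a$ if $0\le b\le s$ and $s>a+b+\frac12$. Indeed, it is Hilbert--Schmidt into $\mathsf H^{s-b}$, whose local embedding in $\mathsf H^a$ is Hilbert--Schmidt.

(b) Convolution with a smooth function whose $i$th derivative is $O((1+|x|)^{-3/2-i})$ for each $i$ is summable with $\gamma=0$. By (a) and rescaling, its dyadic piece at $|x|\sim\ell$ has size $O(\ell^{-1/2})$.

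The function $\zeta''$ is piecewise smooth, so $\zeta\in\mathsf H^{9/4}_{\rm loc}$. For compactly supported $\zeta$, the Fourier transform of $\mu$ is proportional to $\hat\zeta(p+p')(\sgn p+\sgn p')$. It follows that $\mu\in\mathsf H^{7/4}_{\rm loc}$, and the same is true of smooth functions of $\mu$.

Let $q=0$. Then $1-M$ and $N$ consist of the kernels $\mathcal B$ and $\pi^{-1}\arctan\mu$ between outer factors $\Lambda^{1/2}$ or $\partial\Lambda^{-1/2}$. Each outer factor is $\partial\Pi_1+\Pi_2$, where $\Pi_1$ is convolution with an integrable function of compact support and $\Pi_2$ is as in (b). Take a smooth cutoff $\eta(d)$ equal to $1$ for $|d|\le4\sup|\zeta|+1$. The kernels multiplied by $\eta$ give summable terms by (a).

Expand the rest in powers of $\mu$. The $j$th power is a binomial sum of operators $\zeta^i\Gamma_j\zeta^{j-i}$, where $\Gamma_j$ is convolution with $(1-\eta(d))d^{-j}$. For $j\ge2$, $\Gamma_j$ and its derivatives satisfy (b). The derivatives in the outer factors fall on $\Gamma_j$ or produce the bounded function $\zeta'$. The $j$th term is bounded by $2^{-j}$ times a polynomial in $j$. For $j=1$, $\Gamma_1$ stands next to an outer factor. Their product has a rapidly decreasing symbol with a singularity of order $|p|^{1/2}$ at $0$, so it satisfies (b).

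Let $q>0$. By the series for $K_0$ and $K_1$, the kernels $\mathcal B$ and $\mathcal K$ differ from those for $q=0$ by
\[
d^2(\Phi_1\log|d|+\Phi_2)\in\mathsf H^{7/4}_{\rm loc},\qquad
(\zeta'(x)-\mu)\,d\,(\Phi_3\log|d|+\Phi_4)\in\mathsf H^1_{\rm loc},
\]
with $\Phi_i$ smooth in $(d,\mu)$. Away from the diagonal, the corresponding local norms of $\mathcal B$ and $\mathcal K$ decay exponentially. So do the kernels of $\Lambda^{\pm1/2}$ and their derivatives. A partition of unity in $d$ and (a) now give summability with $\gamma>0$.

Thus $M-1$ and $N$ are summable. The estimates persist for complex heights near the real ones, since $|{\rm Im}\,\mu|$ stays small. Write $M=c(1-T)$ with $c>0$ and $\|T\|<1$. Collect the scalar part of $T$ and sufficiently many of its terms into one term $T_0$. After decreasing $\gamma$ if $q>0$, the terms of $T$ satisfy $\theta=\sum_je^{\gamma\ell_j}\sup\|T_j\|<1$. Multiplying out, we find that $T^n$ is a scalar plus a summable operator for which (\ref{summ}) is $O(n^2\theta^n)$. By the binomial series, $M^{\pm1/2}$ are scalars plus summable operators. Finally, the terms of $N$ vanish at $h=0$, so Schwarz's lemma permits the division by $h$.
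\end{proof}

Let $\chi=1_{x>0}$ and define the \emph{current} $J=i[H,\chi]$. Summing term by term shows that $J$ is trace class. So are $H1_{\mathcal I}$, for bounded $\mathcal I$, and the change in $H$ caused by altering finitely many ridges. All of these are holomorphic in the heights in trace norm. If sequences converge letter by letter, then $H$ converges strongly and $J$ converges in trace norm.

An operator of finite range nearly commutes with a slowly varying partition of unity. Applying this to approximate eigenfunctions shows that the spectrum of $H$ is determined, to any given accuracy, by the subwords of some finite length. Hence all $w\in\Omega$ have the same spectrum $\Sigma$. Since $S_nS_n$ occurs in $S_\infty$, the spectra $\Sigma_n$ of the periodic gratings with cell $S_n$ converge to $\Sigma$ in Hausdorff distance. Writing $|\cdot|$ for Lebesgue measure, we obtain for compact intervals $I$
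\begin{equation}\label{approx}
\limsup_n|\Sigma_n\cap I|\le|\Sigma\cap I| .
\end{equation}

We shall use the following results on bounded self-adjoint operators.
\begin{itemize}
\item[(I)] If two operators differ by a trace-class operator, their wave operators exist and are complete \cite{Kato}.
\item[(II)] An operator with purely singular spectrum is the sum of a diagonal and a trace-class operator \cite{CP}.
\item[(III)] If $Q,Q'$ are Hilbert--Schmidt, then $Q'(D-E-i0)^{-1}Q$ exists in Hilbert--Schmidt norm for a.e.\ $E$. This norm exceeds $\tau$ on a set of measure at most $C\|Q\|_2\|Q'\|_2/\tau$, with $C$ universal \cite[Lemma 3.1]{AENSS}.
\item[(IV)] A trace-class perturbation moves the ordered eigenvalues of a compact operator by a total amount at most its trace norm \cite{Kato2}.
\end{itemize}

By (I), applied to $H$ and $\chi H\chi+(1-\chi)H(1-\chi)$, the strong limits
\[
\chi_\pm=\lim_{t\to\pm\infty}e^{itH}\chi e^{-itH}P_{\rm ac}
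\]
exist and are projections commuting with $H$. These are the asymptotic projections of Davies and Simon \cite{DS}. Put $\Delta=\chi_+-\chi_-$, and let $m(E)$ be the multiplicity of the a.c.\ spectrum.

Call $\phi$ a \emph{channel} if its spectral measure is Lebesgue measure restricted to a Borel set. Every reducing subspace of the a.c.\ subspace is an orthogonal sum of cyclic subspaces of channels. With $\phi(t)=e^{-itH}\phi$, Plancherel's theorem gives the projection onto such a cyclic subspace as $P_\phi=\frac1{2\pi}\int|\phi(t)\rangle\langle\phi(t)|\,dt$. Hence, if $Y,\rho$ are bounded, $[H,Y]$ is trace class and $[H,\rho]=0$,
\begin{equation}\label{flux}
2\pi\tr\big(i[H,Y]\rho P_\phi\big)=\Big[\langle\phi(t),Y\rho\,\phi(t)\rangle\Big]_{t=-\infty}^{t=+\infty}.
\end{equation}
The singular subspace contributes nothing to $\tr([H,Y]\rho)=\tr[H,Y\rho]$. This follows from (II), since a trace-class commutator with a diagonal or trace-class operator has zero trace. Thus, if $m$ is integrable,
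\begin{equation}\label{landauer}
2\pi\tr(J\rho)=\int\tr_E(\Delta\rho)\,dE ,
\end{equation}
where $\tr_E$ is the trace in the a.c.\ fibre at $E$.

The next lemma says that a.c.\ modes are not reflected. For Jacobi matrices this follows from Refs.~\cite{Kotani,Remling,BRS}. We give a proof that applies to $H$.

\begin{lemma}\label{l2}
The function $m$ is integrable and independent of $w\in\Omega$, and $\chi_++\chi_-=P_{\rm ac}$ for every $w\in\Omega$.
\end{lemma}

\begin{proof}
Fix $w,w'\in\Omega$ and a real continuous function $g$. Take finitely many channels $\phi_l$ from a decomposition of ${\rm Ran}\,\chi_+$ for $H=H_w$, and set
\[
\rho=\frac1{2\pi}\sum_l\int_0^\infty|g(H)\phi_l(t)\rangle\langle g(H)\phi_l(t)|\,dt .
\]
Then $0\le\rho\le g(H)^2$, and $[H,\rho]$ has finite rank. Since $H1_{\mathcal I}$ is compact, a.c.\ states leave every bounded interval. Integration in time therefore gives
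\[
2\pi\tr\big(i[H,1_{x>p}]\rho\big)=\sum_l\big(\|g(H)\phi_l\|^2-\|1_{x>p}\,g(H)\phi_l\|^2\big).
\]
Let $p\to+\infty$ through integers for which $w$, seen from $p$, converges to $w'$. Along a subsequence, the translates of $\rho$ converge weakly to some $\rho'$ with $0\le\rho'\le g(H_{w'})^2$. The translates of $[H,\rho]$ converge weakly to zero, so $\rho'$ commutes with $H_{w'}$. By the trace-norm continuity of $J$,
\[
2\pi\tr(J_{w'}\rho')=\sum_l\|g(H)\phi_l\|^2 .
\]
For channels in ${\rm Ran}(P_{\rm ac}-\chi_+)$ we let $p\to-\infty$ and obtain the same formula with the opposite sign.

Taking $g=1$ gives $\int m_w\le4\pi\|J_{w'}\|_1$. We may now use (\ref{landauer}) to bound the two sums by means of the positive and negative parts of $\Delta_{w'}$. Adding them yields
\[
\int g^2m_w\,dE\le\int g^2\tr_E|\Delta_{w'}|\,dE\le\int g^2m_{w'}\,dE .
\]
Exchanging $w$ and $w'$ shows that $m_w=m_{w'}$ and $|\Delta|=P_{\rm ac}$. The identity $\Delta^2+(\chi_++\chi_--P_{\rm ac})^2=P_{\rm ac}$ completes the proof.
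\end{proof}

A spectrum can have positive measure without carrying any a.c.\ modes, as happens in random chains. The inflation rules exclude this.

\begin{theorem}\label{t1}
For Fibonacci and Thue--Morse gratings, with any heights and any $q\ge0$, one has $m(E)\ge1$ for a.e.\ $E\in\Sigma$. Consequently, for bounded real Borel functions $g$ and every $w\in\Omega$,
\begin{equation}\label{sumrule}
\int_\Sigma g^2\,dE\le\int g^2m\,dE=2\pi\tr\big(Jg(H)^2\Delta\big).
\end{equation}
\end{theorem}

\begin{proof}
The equality follows from (\ref{landauer}) and $\Delta^2=P_{\rm ac}$. We must show that $\Xi=\{E\in\Sigma:m(E)=0\}$ has measure zero. Fix $w$ and take the terms $T_j$ self-adjoint. Let $H^{(n)}$ be the sum of those with $\ell_j\le L_n/4$. Let $D_n$ be block diagonal at level $n$, with entries defined by surrounding a block with letters $A$ and compressing the resulting $H^{(n)}$ to that block. There are just two different entries, and both are compact. So $G=(D_n-E)^{-1}$ exists for all but countably many $E$.

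\emph{Step 1: a bracketing estimate.} A \emph{majorant} is a sum $W=\sum_{l\ge n}W_l$, where $W_l\ge0$ is block diagonal at level $l$ and has equal entries on blocks of equal type. Its \emph{mass} $\mathfrak m(W)$, assumed finite, is the sum over $l$ of the traces of the two entries. We claim that
\begin{equation}\label{bracket}
\big|\{E:\|W^{1/2}GW^{1/2}\|>\tau\}\big|\le2\,\mathfrak m(W)/\tau .
\end{equation}
By scaling, let $\tau=1$. Suppose that $W^{1/2}GW^{1/2}$ has spectrum below $-1$. Switch on $W_n,W_{n+1},\dots$ continuously, one after another. At some finite stage $l$, the bottom of the spectrum equals $-1$. At this stage the operator is a direct sum of copies of two compact operators. Hence $E$ is an eigenvalue of $D_n+W_n+\dots+W_{l-1}+sW_l$ on a block of level $l$, for some $s\in[0,1]$. These eigenvalues increase with $s$. By (IV), they sweep a set of measure at most the trace of the entry of $W_l$. Sum over levels and types, and repeat the argument with $-W_l$ for spectrum above $1$. This proves (\ref{bracket}).

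\emph{Step 2: the long-range part.} The difference $H^{(l)}-H^{(l-1)}$ is block tridiagonal at level $l$. Its entries depend on the types of at most four consecutive blocks, so the number of different entries is bounded independently of $l$. Their trace norms are summable in $l$ by (\ref{summ}). An off-diagonal entry $T$ satisfies $\pm(T+T^*)\le|T|+|T^*|$, and the right side is block diagonal. Adding the absolute values of all possible entries, we obtain a majorant $W$ with
\[
\pm(H-H^{(n)})\le W,\qquad\mathfrak m(W)\le\eta_n,\qquad0<\eta_n\to0 .
\]
In particular, $H-H^{(n)}=W^{1/2}vW^{1/2}$ with $\|v\|\le1$.

\emph{Step 3: the junctions.} We have $H^{(n)}-D_n=\sum_jC_j$, where $C_j$ is supported within $L_n/4$ of the $j$th junction of level $n$. Up to translation, $C_j$ depends only on the two adjacent types. Pass to a subsequence of $n$ along which the same kinds of junction occur and the sequence seen from each kind converges, necessarily to some $w'\in\Omega$. Seen from this junction, $D_n$ converges strongly to an operator $D$. By (\ref{summ}) and dominated convergence, $C_j$ converges in trace norm to $C=H_{w'}-D$. By (I) and Lemma~\ref{l2}, $D$ has no a.c.\ part on $\Xi$.

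Factor $C_j=Q_jQ_j'$, with $Q_j=|C_j|^{1/2}$ and $Q_j'=\sgn(C_j)|C_j|^{1/2}$. The factors converge in Hilbert--Schmidt norm to the corresponding factors $Q,Q'$ of $C$. We claim that, in measure on $\Xi$,
\begin{equation}\label{conv}
Q_j'GQ_j\to Q'(D-E-i0)^{-1}Q,\qquad Q_j'GQ_{j\pm1}\to0 .
\end{equation}
By (III) and polarization, it suffices to consider $f_n(z)=\langle\varphi,(D_n-z)^{-1}\varphi\rangle$, where $\varphi$ is a sum of two fixed, compactly supported vectors placed at neighbouring junctions. For ${\rm Im}\,z>0$ the cross terms tend to zero. So $f_n$ tends to the sum $f$ of the two limiting diagonal terms, whose boundary values are real a.e.\ on $\Xi$. The functions $(f_n-i)/(f_n+i)$ are analytic and bounded by $1$, so their boundary values converge weakly. The limit has modulus $1$ on $\Xi$, which makes the convergence strong in $L^2(\Xi)$. This proves (\ref{conv}).

By (III), $1+Q'(D-E-i0)^{-1}Q$ has the inverse $1-Q'(H_{w'}-E-i0)^{-1}Q$ for a.e.\ $E$. Let $\mathbf Q$ be the row $(Q_j)$ and $\mathbf Q'$ the column $(Q_j')$. The matrix $\mathbf Q'G\mathbf Q$ is tridiagonal and has a bounded number of different entries. Given $\varepsilon>0$, (\ref{conv}) therefore provides $\tau$ such that, for all large $n$,
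\begin{equation}\label{inv}
\|(1+\mathbf Q'G\mathbf Q)^{-1}\|\le\tau
\end{equation}
on $\Xi$, except for a set of measure at most $\varepsilon$.

\emph{Step 4.} Each $|C_j|$ is at most twice its block-diagonal part. So $\mathbf Q\mathbf Q^*=\mathbf Q'^*\mathbf Q'=\sum_j|C_j|$ lies below a majorant $W'$ of bounded mass. The majorant $U=W'+W/\eta_n$ also has bounded mass. After enlarging $\tau$, (\ref{bracket}) gives $\|U^{1/2}GU^{1/2}\|\le\tau$ outside another set of measure at most $\varepsilon$. For the remaining $E\in\Xi$, the three terms containing $W$ in
\[
\begin{pmatrix}1+\mathbf Q'G\mathbf Q&\mathbf Q'GW^{1/2}\\
vW^{1/2}G\mathbf Q&1+vW^{1/2}GW^{1/2}\end{pmatrix}
\]
are $O(\tau\eta_n^{1/2})$. By (\ref{inv}), this matrix is invertible for large $n$. Then so is
$H-E=D_n-E+\mathbf Q\mathbf Q'+W^{1/2}vW^{1/2}$, contrary to $E\in\Sigma$. Hence $|\Xi|\le2\varepsilon$ for every $\varepsilon$.
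\end{proof}

The Fibonacci sequence satisfies a second sum rule. For $n\ge2$, $S_n$ is a palindrome followed by $AB$ if $n$ is even, and by $BA$ if $n$ is odd \cite{dL}. The words $S_nS_{n-1}$ with even $n$ then show that $\Omega$ contains
\[
w^*=\widetilde S_\infty\,AB\,S_\infty ,
\]
where the tilde denotes reversal. Place the central letters on ridges $-1$ and $0$, and let $(Ru)(x)=u(-x)$. Reflection of this grating merely exchanges the two central ridges. So for $H=H_{w^*}$ the operator
\[
F=i[H,R]=i(H-RHR)R
\]
is trace class. By Lemma~\ref{l2}, a state in ${\rm Ran}\,\chi_+$ lies asymptotically on the left as $t\to-\infty$ and on the right as $t\to+\infty$. The reverse holds in ${\rm Ran}\,\chi_-$. Since $R$ exchanges the two sides, (\ref{flux}) gives, for a channel $\phi$ in either subspace and any bounded Borel function $g$,
\begin{equation}\label{mirror}
\tr\big(Fg(H)P_\phi\big)=0,\qquad\text{and hence}\qquad\tr\big(Fg(H)\Delta\big)=0 .
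\end{equation}

\section{Analytical Results}

For a free-electron metal, $\epsilon=1-\omega_p^2/\omega^2$, Eq.~(\ref{plasmon}) gives
\begin{equation}
\omega=\frac{\omega_p}{\sqrt2}\sqrt{1+hE}.
\end{equation}
The statements below thus carry over directly to frequencies.

We begin with the periodic grating, $\delta=0$, whose operator we call $H_0$. Let $V_n=\partial H/\partial a_n$, evaluated at this grating. The Bloch operators $H_0(k)$ on $L^2(0,1)$ are compact and norm continuous in $k$, by Lemma~\ref{l1}. For $q>0$, they and the Bloch kernel $V_0(k,k')$ are analytic near the real axis.

For $q=0$ they are smooth away from $2\pi\mathbb Z$. To see this, note that the only factors of infinite range in our expansions of $M$ and $N$ are convolutions with rapidly decreasing symbols that are smooth for $p\ne0$. Their Bloch operators are smooth for $k\notin2\pi\mathbb Z$, and the series still converge geometrically after differentiation in $k$. Each term of $\partial M/\partial a_0$ or $\partial N/\partial a_0$ is a compactly supported factor between such periodic factors. Cauchy's formula for $M^{\pm1/2}$ transfers the smoothness to $H_0$ and $V_0$. In both cases the dependence on $h$ is smooth as well.

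Call a compact interval $I$ a \emph{simple window} if $0\notin I$ and the following conditions hold for all $E$ in a neighbourhood of $I$.
\begin{itemize}
\item[(i)] $E$ is an eigenvalue of $H_0(k)$ exactly for $k=\pm k(E)$ modulo $2\pi$, where $0<k(E)<\pi$. This eigenvalue is simple and $dE/dk\ne0$.
\item[(ii)] The Bloch wave $\psi_k$, normalized on one cell, has non-zero backscattering amplitude $\beta(k)=\langle\psi_k,V_0R\psi_k\rangle$.
\end{itemize}
These conditions concern only the periodic grating. They persist under small changes of $h$.

They can be verified for shallow gratings. To first order in $\zeta$ we have $M=1$ and $\mathcal K=[\zeta,\Lambda]-\zeta'\partial\Lambda^{-1}$. Put $z=\zeta/h$, $\hat z(p)=\int ze^{-ipx}dx$, $\alpha=(p^2+q^2)^{1/2}$ and $\alpha'=(p'^2+q^2)^{1/2}$. At $h=0$,
\begin{equation}\label{first}
\langle e^{ipx},He^{ip'x}\rangle=-\frac{\alpha\alpha'-pp'-q^2}{\sqrt{\alpha\alpha'}}\;\hat z(p-p').
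\end{equation}
For $q=0$ the fraction equals $2\sqrt{|pp'|}$ if $pp'<0$, and vanishes otherwise. With $\kappa=2\pi-k$, the non-zero branches are
\[
E=\pm\sqrt{k\kappa},\qquad\psi_k=(e^{ikx}\pm e^{-i\kappa x})/\sqrt2 ,
\]
and the spectrum is $[-\pi,\pi]$. A single ridge has $\hat z_0(p)=4\pi^2(1-e^{-ip})/[ip(4\pi^2-p^2)]$. Therefore
\begin{equation}
\beta(k)=-k\hat z_0(2k)-\kappa\hat z_0(-2\kappa)
=-\pi^2e^{-ik}\sin k\left[\frac1{\pi^2-k^2}+\frac1{\kappa^2-\pi^2}\right].
\end{equation}
This does not vanish for $0<k<\pi$, since both terms in the bracket are positive.

For $q>0$ and $h=0$, $H_0(k)$ is the tridiagonal matrix given by (\ref{first}). Its entries converge uniformly as $q\to0$, and so do their $k$-derivatives away from $2\pi\mathbb Z$. The fraction in (\ref{first}) is at most $|p-p'|$, and $\hat z_0(p)=O(|p|^{-3})$, so $\beta$ converges too. Consequently,
\begin{equation}\label{windows}
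\begin{array}{c}
\text{every compact interval $I\subset(-\pi,0)\cup(0,\pi)$ is a simple window}\\
\text{for $0\le q<q_0(I)$ and $0\le h<h_0(I,q)$,}
\end{array}
\end{equation}
where $q_0$ and $h_0$ are positive.

We now turn to the Fibonacci grating. The next result includes the case $q=0$, with its power-law interactions.

\begin{theorem}\label{t2}
Let $q\ge0$ and let $I$ be a simple window at height $h$. There are $C,c,\delta_0>0$, locally uniform in $h\ge0$, such that for $0<|\delta|<\delta_0$ the Fibonacci spectrum satisfies
\[
|\Sigma\cap I|\le C|\delta|
\]
and has at least $c/|\delta|$ gaps in $I$. For $q=0$, as $h\to0$ and $\delta\to0$ with $\delta\ne0$, the whole spectrum converges to $[-\pi,\pi]$ in Hausdorff distance, while $|\Sigma|\to0$.
\end{theorem}

\begin{proof}
Take $H=H_{w^*}$. By holomorphy in the heights,
\begin{equation}\label{pert}
\|H-H_0\|+\|J-J_0\|_1+\|F/\delta-F_0\|_1\le C|\delta|,
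\end{equation}
where $J_0=i[H_0,\chi]$ and $F_0=i(V_0-V_{-1})R$. Choose $\psi_k$ smoothly in $k$, with $\psi_{-k}=\overline{\psi_k}$, and write $Y(k,k')=\langle\psi_k,Y\psi_{k'}\rangle$. Near the window, $F_0(k,k')$ is smooth. So is
\[
J_0(k,k')=i\,\frac{E(k)-E(k')}{1-e^{i(k'-k)}}\int_0^1\overline{\psi_k}\,\psi_{k'}\,dx .
\]
Both $J_0$ and $F_0$ are self-adjoint and change sign under complex conjugation. For any such operator $Y$,
\begin{equation}\label{odd}
Y(-k,k)=0,\qquad Y(-k,-k)=-Y(k,k).
\end{equation}
Since $V_{-1}$ is the translate of $V_0$, condition (ii) gives
\begin{equation}\label{nonzero}
F_0(k,k)=i(1-e^{2ik})\beta(k)\ne0 .
\end{equation}

Let $g$ be real and smooth, equal to $1$ on $I$, and supported in a small neighbourhood of $I$. Define the smooth function $f(E)=g(E)J_0(k,k)/F_0(k,k)$, with $k=k(E)$. By (\ref{odd}), the kernel of
\[
Y_0=g(H_0)J_0\,g(H_0)-f(H_0)F_0\,g(H_0)
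\]
vanishes whenever $E(k)=E(k')$. Because $dE/dk\ne0$, the quotient $Y_0(k,k')/(E(k)-E(k'))$ is smooth and compactly supported. It defines a trace-class operator $Z$ with $Y_0=[H_0,Z]$. Smooth functions of a self-adjoint operator are Lipschitz in the operator norm, so (\ref{pert}) implies
\[
\big\|g(H)Jg(H)-\delta^{-1}f(H)Fg(H)-[H,Z]\big\|_1\le C|\delta| .
\]
Multiply by $\Delta$, which has norm at most $1$ and commutes with $H$, and take the trace. The commutator contributes zero. The middle term contributes zero by (\ref{mirror}). By (\ref{sumrule}), the first term contributes at least $|\Sigma\cap I|/2\pi$. This proves the bound. All the data depend smoothly on $h$, so the constant is locally uniform.

By (\ref{pert}), every point of $I$ is within $C|\delta|$ of $\Sigma$. Each gap in $I$ thus has length at most $2C|\delta|$, while the gaps together cover a length of at least $|I|-C|\delta|$. This gives their number.

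Finally, let $q=0$. The operator $H$ is within $O(h+|\delta|)$ of its value at $h=\delta=0$, which proves the Hausdorff convergence. By (\ref{windows}), the bound applies to the two intervals $\varepsilon\le|E|\le\pi-\varepsilon$. Hence $\limsup|\Sigma|\le4\varepsilon$ for every $\varepsilon>0$.
\end{proof}

At $\delta=0$ the whole of $I$ belongs to the spectrum, so the measure of the spectrum is discontinuous there. By (\ref{approx}), the theorem also bounds the limiting total width, within $I$, of the bands of the periodic approximants. For oblique propagation the error term can be removed.

\begin{theorem}\label{t3}
Let $q>0$ and let $I$ be a simple window. For all sufficiently small $\delta\ne0$, the Fibonacci spectrum meets the interior of $I$, has no isolated points in $I$, and satisfies $|\Sigma\cap I|=0$. Thus it is a Cantor set of measure zero in this window.
\end{theorem}

\begin{proof}
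Let $H=H_{w^*}$ and $X=e^{\nu|x|}L^2$, with $0<\nu\ll\gamma$. By Lemma~\ref{l1}, $H$ is bounded on $X$, and $J$ and $F/\delta$ are bounded from $X$ to $e^{-2\nu|x|}L^2$. The estimates (\ref{pert}) hold in the corresponding operator norms. By (i), we can take $\nu$ so small that, for $E\in I$ and $|{\rm Im}\,k|\le\nu$, the only singularities of $(H_0(k)-E)^{-1}$ are simple poles at $\pm k(E)$ modulo $2\pi$. Then $H_0-E$ has inverses $G_\pm$ on $e^{\pm\nu x}L^2$, uniformly bounded for $E\in I$.

For $u\in X$, put $f=(H_0-E)u$. Solving separately for $\chi u$ and $(1-\chi)u$ gives
\[
u=G_+\chi f+G_-(1-\chi)f+(G_+-G_-)[H_0,\chi]u .
\]
By the residue theorem in $k$, the last term belongs to $\mathcal N_E={\rm span}\{\psi_{k(E)},\psi_{-k(E)}\}$. Every solution $u\in X$ of $Hu=Eu$ therefore satisfies
\begin{equation}\label{near}
{\rm dist}_X(u,\mathcal N_E)\le C|\delta|\,\|u\|_X .
\end{equation}
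For small $\delta$, the solution space thus has dimension at most two. By (\ref{odd}) and (\ref{nonzero}), the form $F_0$ is non-degenerate on $\mathcal N_E$, uniformly for $E\in I$. It follows from (\ref{pert}) and (\ref{near}) that, for small $\delta\ne0$, the form $F$ cannot vanish identically on a two-dimensional solution space.

Suppose that $|\Sigma\cap I|>0$. By Theorem~\ref{t1} and Lemma~\ref{l2}, there is a channel $\phi$ in ${\rm Ran}\,\chi_+$ or ${\rm Ran}\,\chi_-$ with spectral measure $1_{\mathcal S}\,dE$, where $\mathcal S\subset I$ and $|\mathcal S|>0$. The operator $e^{-\nu|x|}H$ is trace class and $0\notin I$. So the map $g\mapsto g(H)\phi$ is Hilbert--Schmidt from $L^2(\mathcal S)$ to $X$, and it has a representation
\[
g(H)\phi=\int_{\mathcal S}g(E)\,u_E\,dE,\qquad u_E\in X .
\]
Applying $H$ shows that $Hu_E=Eu_E$ for a.e.\ $E\in\mathcal S$. For $Y=J$ or $F$ we have $\tr(Yg(H)P_\phi)=\int_{\mathcal S}g(E)\langle u_E,Yu_E\rangle\,dE$. Equations (\ref{flux}) and (\ref{mirror}) then give, for a.e.\ $E\in\mathcal S$,
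\[
\langle u_E,Ju_E\rangle=\pm\frac1{2\pi},\qquad\langle u_E,Fu_E\rangle=0 .
\]
The current of $\overline{u_E}$ has the opposite sign, so $u_E$ and $\overline{u_E}$ are independent solutions. The symmetry (\ref{odd}) holds also for $F$ and this pair, so $F$ vanishes on their span. This is a contradiction, and $|\Sigma\cap I|=0$.

An isolated point of $\Sigma$ in $I$ would be an eigenvalue of multiplicity at most two. However, $w^*$ is a limit of its own distant translates. The corresponding translates of an eigenfunction are approximate eigenfunctions that tend weakly to zero. This is impossible for an isolated eigenvalue of finite multiplicity. Finally, $\Sigma$ meets the interior of $I$ by (\ref{pert}).
\end{proof}

\section{Conclusions}

We have obtained rigorous results on the plasmon spectrum of infinite quasiperiodic gratings, starting from the exact electrostatic equation. For both sequences and all heights, the spectrum can have positive measure only if there are modes that cross the whole grating without reflection. The mirror sum rule of the Fibonacci sequence severely restricts such modes. A contrast $\delta$ leaves a set of measure $O(|\delta|)$ in every simple window, and for oblique propagation it leaves a Cantor set of measure zero. By (\ref{windows}), these conclusions apply to shallow gratings on all but an arbitrarily small part of the band, for $q=0$ and for small $q>0$ respectively.

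The two sum rules use only the expansion (\ref{summ}), mirror symmetry and the inflation rule, so they also apply to lattice models. For a chain with a non-zero Fibonacci potential and real hopping amplitudes $c_r$, $F$ is a multiple of the nearest-neighbour current, while the current of range $r$ has trace norm $2r|c_r|$. Equations (\ref{sumrule}) and (\ref{mirror}) then give $|\Sigma|\le4\pi\sum_{r\ge2}r|c_r|$ at every coupling. For nearest-neighbour hopping this is S\"ut\H o's zero-measure theorem \cite{Suto}.

Some questions remain open. For $q=0$ we have not proved that the measure vanishes at a fixed contrast. We have not evaluated $h_0$ or $\delta_0$, so the particular heights $0.04$ and $0.07$ used in Ref.~\cite{PFC} are covered only by Theorem~\ref{t1} and Eq.~(\ref{mirror}). For Thue--Morse gratings, a substitute for the mirror sum rule would be needed to go beyond Theorem~\ref{t1}.

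\end{document}
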